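\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Heat kernel estimates for critical Hardy potentials]
{A short proof of the heat kernel estimates for Schr\"odinger operators
with critical Hardy potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^N$ be a bounded $C^2$ domain and let $d_K$ be the
distance to a compact $C^2$ submanifold $K\subset\partial\Omega$ of
codimension $k$. Barbatis, Gkikas and Tertikas obtained sharp two-sided
estimates for the Dirichlet heat kernel of $-\Delta-\mu d_K^{-2}$, for all
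$\mu\le k^2/4$, by way of a parabolic boundary Harnack inequality. We give a
short proof of their theorem which needs no Harnack inequality, no Poincar\'e
inequality, no Moser iteration and no prior information on the ground state.
It rests on one explicit pair of sub- and supersolutions, and it does not
distinguish the critical value of $\mu$ from the others. The estimates for the
ground state, the Green function and the Martin kernel follow as consequences.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An inverse-square potential scales like the Laplacian, so its coupling
constant affects the behaviour of solutions near the singular set. Since the
work of Baras and Goldstein \cite{BG}, much effort has gone into describing
this effect for the heat equation.

Let $\Omega$ be a bounded $C^2$ domain and $d(x)=\dist(x,\partial\Omega)$. For
small time, the heat kernel of the Dirichlet Laplacian lies between two
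expressions of the form
\[
C\,\frac{d(x)}{d(x)+\sqrt t}\;\frac{d(y)}{d(y)+\sqrt t}\;
t^{-\frac N2}\exp\Big(-c\,\frac{|x-y|^2}{t}\Big);
\]
see \cite{Z}. A Hardy potential changes the factors in front of the Gaussian.
The new factors were found in \cite{MS,FMT1} for a singularity at an interior
point, in \cite{GN} for a singularity on an interior submanifold, and in
\cite{FMT1,FMT2} for the potential $\mu d^{-2}$.

Barbatis, Gkikas and Tertikas \cite{BGT} settled the case where the singular
set is a submanifold $K$ of the boundary. Their proof starts from pointwise
estimates for the ground state $\phi_\mu$. For the measure $\phi_\mu^2dx$ they
then establish volume doubling, a density theorem, and local Poincar\'e and
Moser inequalities, using a family of $L^1$ Hardy--Sobolev inequalities. Moser
iteration, in the form developed in \cite{GS,SC}, leads to a boundary Harnack
inequality and from there to the small time estimate. The large time estimate
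is derived separately from a logarithmic Sobolev inequality.

The purpose of this article is to reach the same estimates directly. We dilate
the domain so that the time under consideration is of order one, and we proceed
as follows.

$\bullet$ We write down a supersolution and a subsolution, both comparable to
the factor expected in front of the Gaussian. The supersolution is strict, by a
margin which blows up at the boundary. This is the only computation with the
operator that the proof requires.

$\bullet$ The margin is a Hardy inequality. With H\"older's inequality it gives
a weighted Sobolev inequality. The exponent is far from optimal, but at time
one this does not matter, and the sharp upper bound follows.

$\bullet$ The subsolution shows that a fixed proportion of the weighted heat
survives until time one. By the upper bound most of it lies at a definite
distance from the boundary, where the potential is bounded. This gives the
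lower bound.

$\bullet$ The ground state and large time estimates are read off from the
estimate at a single time.

Several of these ideas come from earlier work. Weights adapted to the time
scale are the desingularizing weights of Milman and Semenov \cite{MS}. That a
non-optimal exponent can be repaired by scaling was observed for the fractional
Laplacian on $\R^N$ by Bogdan, Grzywny, Jakubowski and Pilarczyk \cite{BGJP};
see also the discussion in \cite[Section 1]{KSS}. Our lower bound follows the
scheme of \cite{BGJP,KSS}, which are the works closest to ours in method. The
use of a Hardy inequality to absorb a weight that decays polynomially at the
boundary is due to Davies and Simon \cite{DS}. For the upper bound we use
Nash's argument \cite{N} and Davies' exponential weights \cite{D}. It is well
known that on-diagonal bounds imply Gaussian ones, see \cite{CS} and, for a
weighted application, \cite{HV}; we include a brief argument modelled on the
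extrapolation lemma of \cite[Section II.2]{VSC}. Finally, barriers related to
ours, built from a modified distance function, appear in \cite{FM,BGT}. What we
add is the strict pair of Lemma \ref{lem:barriers}, which is uniform over all
scales, and the observation that it can replace the whole local theory of the
measure $\phi_\mu^2dx$.

No result of \cite{BGT} is used below. We do not revisit the boundary Harnack
inequality or the boundary value problems studied there.

\section{Main results}

The setting is that of \cite{BGT}. The domain $\Omega\subset\R^N$, $N\ge3$, is
bounded and of class $C^2$, and $K\subset\partial\Omega$ is a compact $C^2$
submanifold without boundary, of codimension $k\in\{1,\dots,N\}$ in $\R^N$. If
$k=N$ then $K=\{0\}$, and if $k=1$ then $K=\partial\Omega$. We put
$d_K=\dist(\cdot,K)$, so that $d\le d_K$, and for $\mu\le k^2/4$ we consider
\[
L_\mu=-\Delta-\frac{\mu}{d_K^2},\qquad
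Q(u)=\int_\Omega\Big(|\nabla u|^2-\frac{\mu}{d_K^2}\,u^2\Big)dx,\qquad
\lambda_\mu=\inf_{u\in C_c^\infty(\Omega)\setminus\{0\}}\frac{Q(u)}{\|u\|_2^2}.
\]
Let $\gamma$ be the larger root of $\gamma^2+k\gamma+\mu=0$. Thus
$2\gamma+k\ge0$. We set
\[
W(x)=d(x)\,d_K(x)^\gamma,\qquad
\Psi_r(x)=\frac{d(x)}{d(x)+r}\Big(\frac{d_K(x)}{d_K(x)+r}\Big)^{\gamma},
\quad r>0.
\]
The letters $c,C$ denote positive constants which, unless otherwise indicated,
depend only on $\Omega$, $K$ and $\mu$. We write $f\asymp g$ for
$cg\le f\le Cg$.

\subsection{Heat kernel estimates}

Proposition \ref{prop:sobolev} will show that $\lambda_\mu>-\infty$. Hence $Q$
is closable on $C_c^\infty(\Omega)$. We denote the domain of its closure by
$\CD$, and the associated self-adjoint operator again by $L_\mu$. The Dirichlet
heat kernel $h(t,x,y)$ is the kernel of $e^{-tL_\mu}$. By monotone convergence
of forms \cite{S}, it is the increasing limit of the Dirichlet heat kernels
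$h_D$ of $L_\mu$ on smooth domains $D\Subset\Omega$ exhausting $\Omega$. It is
continuous by interior parabolic regularity.

The following is the main theorem of \cite{BGT} (Theorem 2.6 there), together
with the ground state estimate of the appendix to that paper.

\begin{theorem}\label{thm:heat}
Let $\mu\le k^2/4$. Then $\lambda_\mu$ is a simple eigenvalue of $L_\mu$, and
its positive $L^2$-normalized eigenfunction satisfies $\phi_\mu\asymp W$.
Moreover, for every $T>0$ there is $C=C(\Omega,K,\mu,T)>1$ such that the
following hold for all $x,y\in\Omega$.

\smallskip\noindent
{\rm (i)} If $0<t\le T$ then
\[
C^{-1}t^{-\frac N2}\exp\Big(-C\,\frac{|x-y|^2}{t}\Big)
\le\frac{h(t,x,y)}{\Psi_{\sqrt t}(x)\,\Psi_{\sqrt t}(y)}
\le C\,t^{-\frac N2}\exp\Big(-\frac{|x-y|^2}{Ct}\Big).
\]
{\rm (ii)} If $t\ge T$ then
\[
C^{-1}\phi_\mu(x)\phi_\mu(y)e^{-\lambda_\mu t}\le h(t,x,y)
\le C\,\phi_\mu(x)\phi_\mu(y)e^{-\lambda_\mu t}.
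\]
\end{theorem}

The proof is given in Sections \ref{sec:barriers}--\ref{sec:large}. The rest of
the article concerns its elliptic consequences.

\subsection{Green function and Martin kernel}

If $\lambda_\mu>0$, the minimal Green function of $L_\mu$ is
$G_\mu(x,y)=\int_0^\infty h(t,x,y)\,dt$. Fix $x_0\in\Omega$; constants
involving the Martin kernel may depend on it. Put $\kappa=1$ if $\mu=N^2/4$
(which forces $k=N$), and $\kappa=0$ otherwise. The next theorem recovers the
Green function and Martin kernel estimates of \cite{BGT}.

\begin{theorem}\label{thm:martin}
Let $\mu\le k^2/4$ and suppose that $\lambda_\mu>0$.

\smallskip\noindent
{\rm (i)} For $x,y\in\Omega$ and $s=|x-y|>0$,
\[
G_\mu(x,y)\asymp s^{2-N}\Psi_s(x)\Psi_s(y)
+\kappa\,W(x)W(y)\,\big|\ln\big(d(x)+d(y)+s\big)\big|.
\]
{\rm (ii)} For every $\xi\in\partial\Omega$ the limit
$K_\mu(x,\xi)=\lim_{y\to\xi}G_\mu(x,y)/G_\mu(x_0,y)$ exists, and in
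$\Omega\times\partial\Omega$
\[
K_\mu(x,\xi)\asymp\frac{d(x)}{|x-\xi|^N}
\Big(\frac{d_K(x)}{(d_K(x)+|x-\xi|)^2}\Big)^{\gamma}
+\kappa\,W(x)\,\big|\ln|x-\xi|\big|.
\]
Every positive solution of $L_\mu u=0$ in $\Omega$ equals
$\int_{\partial\Omega}K_\mu(\cdot,\xi)\,d\nu(\xi)$ for a unique finite measure
$\nu$.
\end{theorem}

\section{Subsolutions and supersolutions}\label{sec:barriers}

\subsection{Distance functions and rescaling}

Near $\partial\Omega$ the signed distance to $\partial\Omega$ is $C^2$
\cite[Lemma 14.16]{GT}, and near $K$ the nearest point projection $\Pi$ onto
$K$ is $C^1$ \cite{F}. Since $d_K\nabla d_K=x-\Pi(x)$, the function $d_K$ is
$C^2$ near $K$, off $K$ itself. At points of $\Omega$ close to $K$ we have
\begin{equation}\label{eq:dist}
\Delta d_K=\frac{k-1}{d_K}+O(1),\qquad
\nabla d\cdot\nabla d_K=\frac{d}{d_K}+O(d_K).
\end{equation}
Indeed, differentiating the relation $x-\Pi(x)\perp T_{\Pi(x)}K$ shows that
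$D\Pi(x)$ is the orthogonal projection onto $T_{\Pi(x)}K$ up to an error
$O(d_K)$. Hence $1+d_K\Delta d_K=N-\operatorname{tr}D\Pi=k+O(d_K)$. The second
formula is Taylor's expansion of the signed distance,
$0=d(\Pi(x))=d-d_K\,\nabla d\cdot\nabla d_K+O(d_K^2)$.

We need two more facts, both invariant under dilations. First, as in any
bounded Lipschitz domain, points $x,y\in\Omega$ can be joined in $\Omega$ by a
path of length at most $C|x-y|$. Secondly, for $x\in\R^N$ and
$0<\eps\le s\le R$,
\begin{equation}\label{eq:volume}
\big|\{y\in\Omega\cap B(x,R):\ d(y)<\eps,\ d_K(y)<s\}\big|
\le C\eps\,s^{k-1}R^{N-k}.
\end{equation}
This holds because $K\cap B(x,2R)$ can be covered by $C(R/s)^{N-k}$ balls of
radius $s$, and a ball of radius $2s$ meets $\{d<\eps\}$ in a set of measure at
most $C\eps s^{N-1}$.

Passing from $(\Omega,K)$ to $(r^{-1}\Omega,r^{-1}K)$ preserves the form of
$L_\mu$. It multiplies by $r$ the bound on $D^2d$ and the constants implicit in
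\eqref{eq:dist}. So there is $r_0>0$ such that, for $0<r\le r_0$, the dilated
pair has the following properties: $d$ is $C^2$ with $|D^2d|\le1$ in
$\{d<2\}$, and $d_K$ is $C^2$ and satisfies \eqref{eq:dist}, with implicit
constants $1$, in $\Omega\cap\{d_K<2\}$.

\smallskip\noindent
\textbf{Convention.} \emph{From here until the end of the proof of Proposition
\ref{prop:lower}, all symbols refer to the dilated pair, with $0<r\le r_0$
arbitrary. Constants do not depend on $r$.}
\smallskip

Fix a smooth nondecreasing function $\chi$ on $[0,\infty)$ with $\chi(s)=s$ for
$s\le\frac12$ and $\chi(s)=1$ for $s\ge1$. Define
\[
\delta=\chi(d),\qquad\sigma=\chi(d_K),\qquad w=\delta\sigma^\gamma .
\]
These functions belong to $C^2(\Omega)$. Since $0<\delta\le\sigma\le1$ and
$2\gamma\ge-k$,
\begin{equation}\label{eq:w}
\delta^{1+|\gamma|}\le w\le\delta\sigma^{-k/2}.
\end{equation}

\begin{lemma}\label{lem:layer}
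For $x\in\R^N$ and $0<\eps\le1$ we have
\[
\int_{B(x,1)\cap\{\delta\le\eps\}}w^2\,dy\le C\eps^2 .
\]
In particular, the choice $\eps=1$ shows that $w\in L^2(\Omega)$.
\end{lemma}

\begin{proof}
On the part of the domain of integration where $d_K\ge1$ we have $w\le\eps$.
Let $s\in\{1,\frac12,\frac14,\dots\}$. On the part where $s/2\le d_K<s$ we have
$d\le C\min(\eps,s)$. So $w^2\le C\min(\eps,s)^2s^{-k}$ there by \eqref{eq:w},
and this part has measure at most $C\min(\eps,s)s^{k-1}$ by \eqref{eq:volume}.
Finally $\sum_s\min(\eps,s)^3/s\le C\eps^2$.
\end{proof}

\subsection{Construction of the barriers}

\begin{lemma}\label{lem:barriers}
There are a constant $\Lambda>0$ and functions $\psi,\psi_-\in C^2(\Omega)$,
both lying between $w$ and $Cw$, such that $|\nabla\psi|\le C\psi/\delta$ and
\[
(L_\mu+\Lambda)\psi\ge c\,\delta^{-3/2}\psi,\qquad
L_\mu\psi_-\le\Lambda\psi_-\qquad\text{in }\Omega .
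\]
\end{lemma}

\begin{proof}
In all of $\Omega$ we have
\begin{gather*}
|\nabla\delta|^2=1+O(\delta),\qquad\Delta\delta=O(1),\qquad
|\nabla\sigma|^2=1+O(\sigma),\qquad d_K^{-2}=\sigma^{-2}+O(1),\\
\Delta\sigma=\frac{k-1}{\sigma}+O(1),\qquad
\nabla\delta\cdot\nabla\sigma=\frac\delta\sigma+O(\sigma).
\end{gather*}
The last two relations are \eqref{eq:dist} where $d_K\le\frac12$. Elsewhere
$\sigma\ge\frac12$ and all their terms are bounded. Hence, for fixed
$a,b\in\R$,
\[
-\frac{L_\mu(\delta^a\sigma^b)}{\delta^a\sigma^b}
=\frac{a(a-1)}{\delta^2}+\frac{b(b+k+2a-2)+\mu}{\sigma^2}+O(\delta^{-1}).
\]
Taking $(a,b)=(1,\gamma)$, $(\frac32,\gamma)$ and $(1,\gamma+\frac12)$ in turn,
we find
\begin{align*}
-w^{-1}L_\mu w&=O(\delta^{-1}),\\
-w^{-1}L_\mu(\delta^{1/2}w)&=\tfrac34\,\delta^{-3/2}
+\gamma\,\delta^{1/2}\sigma^{-2}+O(\delta^{-1}),\\
-w^{-1}L_\mu(\sigma^{1/2}w)&=\big(\tfrac14+\gamma+\tfrac k2\big)\sigma^{-3/2}
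+O(\delta^{-1}).
\end{align*}
Now $\gamma+\frac k2\ge0$ and $\delta^{1/2}\sigma^{-2}\le\sigma^{-3/2}$.
Therefore the function $F=\delta^{1/2}+4|\gamma|\sigma^{1/2}$ satisfies
\[
-w^{-1}L_\mu(Fw)\ge\tfrac34\,\delta^{-3/2}-C\delta^{-1}.
\]
Put $A=2+4|\gamma|$ and
\[
\psi=(A-F)w,\qquad\psi_-=(1+F)w .
\]
Both functions lie between $w$ and $Aw$. Both $L_\mu\psi$ and $-L_\mu\psi_-$
are at least
\[
\big(\tfrac34\,\delta^{-3/2}-C\delta^{-1}\big)w
\ge\big(\tfrac12\,\delta^{-3/2}-\Lambda\big)w
\]
if $\Lambda$ is large enough. This gives the two differential inequalities. The
gradient bound holds because $\nabla\delta$ and $\nabla\sigma$ are bounded and
$\delta\le\sigma$.
\end{proof}

\section{A Hardy--Sobolev type inequality}

Let $H^1_c(\Omega)$ be the space of $H^1$ functions with compact support in
$\Omega$. For $g\in C^2(\Omega)$ and $v\in H^1_c(\Omega)$, integration by parts
gives the familiar identity
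\begin{equation}\label{eq:jacobi}
Q(gv)=\int_\Omega g^2|\nabla v|^2dx+\int_\Omega v^2\,g\,L_\mu g\,dx .
\end{equation}
We write $\CE(u)=Q(u)+\Lambda\|u\|_2^2$ and $dm=\psi^2dx$.

\begin{proposition}\label{prop:sobolev}
There is $n=n(N,\gamma)>N$ such that, with $q=2n/(n-2)$,
\[
\|v\|_{L^q(m)}^2\le C\,\CE(\psi v),\qquad v\in H^1_c(\Omega).
\]
In particular $\CE\ge0$, and so $\lambda_\mu>-\infty$.
\end{proposition}

\begin{proof}
Let $u=\psi v$. By \eqref{eq:jacobi} and Lemma \ref{lem:barriers},
\[
\CE(u)\ge\int_\Omega\psi^2|\nabla v|^2dx+c\int_\Omega\delta^{-3/2}u^2dx,
\qquad |\nabla(\delta u)|\le\psi|\nabla v|+C|u| .
\]
The Sobolev inequality in $\R^N$, applied to $\delta u$, therefore yields
\[
\|\delta^{-3/4}u\|_2+\|\delta u\|_{2N/(N-2)}\le C\,\CE(u)^{1/2}.
\]
Let $0<\theta<1$ and $n=N/\theta$, so that $\frac1q=\frac12-\frac\theta N$. By
H\"older's inequality,
\[
\|\delta^{-(3-7\theta)/4}u\|_q
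\le\|\delta^{-3/4}u\|_2^{1-\theta}\,\|\delta u\|_{2N/(N-2)}^{\theta}
\le C\,\CE(u)^{1/2}.
\]
On the other hand, by \eqref{eq:w},
\[
\|v\|_{L^q(m)}=\|\psi^{-2\theta/N}u\|_q
\le\|\delta^{-2\theta(1+|\gamma|)/N}u\|_q .
\]
It remains to take $\theta$ so small that
$2\theta(1+|\gamma|)/N\le(3-7\theta)/4$.
\end{proof}

\section{Heat kernel estimates for small time}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
For all $x,y\in\Omega$,
\[
h(1,x,y)\le C\,w(x)w(y)\,e^{-|x-y|^2/8}.
\]
\end{proposition}

\begin{proof}
It suffices to prove this for $h_D$, where $D\Subset\Omega$ is a smooth domain,
with $C$ independent of $D$. For $x,y\in D$ and $\alpha\in\R^N$ put
\[
p_t(x,y)=\frac{e^{-\Lambda t}h_D(t,x,y)}{\psi(x)\psi(y)},\qquad
p^\alpha_t(x,y)=e^{\alpha\cdot(x-y)}p_t(x,y).
\]
These are the kernels of semigroups $P_t$ and $P^\alpha_t$ on $L^2(D,m)$. The
kernel $p_t$ is symmetric, and $P_t$ is associated with the form
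$v\mapsto\CE(\psi v)$ on $H^1_0(D)$. We have
\begin{equation}\label{eq:two}
\int_Dp_t(x,y)\,dm(y)\le1,\qquad
\|P_t^\alpha\|_{L^2(m)\to L^2(m)}\le e^{|\alpha|^2t}.
\end{equation}
The first bound is the maximum principle in $D$, since
$(L_\mu+\Lambda)\psi\ge0$. The second holds because a solution of
$u_t+(L_\mu+\Lambda)u=0$ vanishing on $\partial D$ satisfies
\[
\frac12\frac{d}{dt}\|e^{\alpha\cdot x}u\|_2^2
=-\CE(e^{\alpha\cdot x}u)+|\alpha|^2\|e^{\alpha\cdot x}u\|_2^2
\le|\alpha|^2\|e^{\alpha\cdot x}u\|_2^2 .
\]
Let $S(t,\alpha)=\sup_{x,y\in D}p_t^\alpha(x,y)$.

\smallskip\noindent
\textbf{Step 1.} Fix $x$, and let $v=p_t(x,\cdot)$ and
$E(t)=\|v\|_{L^2(m)}^2$. Proposition \ref{prop:sobolev}, H\"older's inequality
and the bound $\|v\|_{L^1(m)}\le1$ give
\[
-E'(t)=2\CE(\psi v)\ge c\,\|v\|_{L^q(m)}^2\ge c\,E(t)^{1+2/n}.
\]
Hence $E(t)\le Ct^{-n/2}$. By the semigroup property and the Cauchy--Schwarz
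inequality,
\begin{equation}\label{eq:nash}
S(t,0)\le Ct^{-n/2}.
\end{equation}

\noindent
\textbf{Step 2.} On $D$ the potential and $1/\psi$ are bounded. So for $t\le1$
the kernel $p_t$ is at most a $D$-dependent multiple of
$t^{-N/2}e^{-|x-y|^2/(4t)}$. Since $n>N$, it follows that
\[
M:=\sup_{0<t\le1,\ \alpha\in\R^N}t^{n/2}e^{-2|\alpha|^2t}S(t,\alpha)<\infty .
\]
We show that $M\le C\sqrt M$ with $C$ independent of $D$.

Let $s=t/16$. Since $(p_s^\alpha)^2=p_s^{2\alpha}p_s$, the first bound in
\eqref{eq:two} shows that $p_s^\alpha(x,\cdot)$ and $p_s^\alpha(\cdot,y)$ have
$L^2(m)$ norms at most $S(s,2\alpha)^{1/2}$. By the second bound,
\[
p_t^\alpha(x,y)
=\big\langle p_s^\alpha(x,\cdot),\,
P^\alpha_{t-2s}\,p_s^\alpha(\cdot,y)\big\rangle_{L^2(m)}
\le e^{|\alpha|^2t}S(s,2\alpha).
\]
Next we use $(p_s^{2\alpha})^2=p_s\,p_s^{4\alpha}$, the estimate
\eqref{eq:nash} and the equality $|4\alpha|^2s=|\alpha|^2t$. They give
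\[
S(s,2\alpha)^2\le S(s,0)\,S(s,4\alpha)\le CM\,t^{-n}e^{2|\alpha|^2t}.
\]
Thus $S(t,\alpha)\le C\sqrt M\,t^{-n/2}e^{2|\alpha|^2t}$, that is,
$M\le C\sqrt M$.

Hence $M\le C^2$, and $p_1(x,y)\le C^2e^{2|\alpha|^2-\alpha\cdot(x-y)}$ for
every $\alpha$. The choice $\alpha=(x-y)/4$ completes the proof.
\end{proof}

\subsection{The lower bound}

We begin with a comparison principle for subsolutions.

\begin{lemma}\label{lem:mass}
Let $g\in C^2(\Omega)$ be nonnegative, with $g/w$ bounded and $L_\mu g\le ag$
for some $a\ge0$. Then $e^{-tL_\mu}g\ge e^{-at}g$ for all $t>0$.
\end{lemma}

\begin{proof}
For $0<\eps<\frac12$ let $\eta_\eps=\min\{1,(\delta/\eps-1)_+\}$. By
\eqref{eq:jacobi},
\[
Q(\eta_\eps g)\le C\eps^{-2}\int_{\{\delta\le2\eps\}}g^2dx+a\int_\Omega g^2dx .
\]
Since $\Omega$ is bounded, Lemma \ref{lem:layer} shows that the right-hand side
stays bounded as $\eps\to0$. Also $\eta_\eps g\to g$ in $L^2$. Hence $g\in\CD$,
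and $\eta_\eps g\to g$ weakly in $\CD$. Consequently, for
$0\le v\in H^1_c(\Omega)$,
\[
Q(g,v)=\int_\Omega v\,L_\mu g\,dx\le a\langle g,v\rangle .
\]
The inequality $Q(g,v)\le a\langle g,v\rangle$ extends to every nonnegative
$v\in\CD$. Indeed, if $v_j\in C_c^\infty(\Omega)$ and $v_j\to v$ in $\CD$, then
$Q(|v_j|)=Q(v_j)$ and $|v_j|\to v$ in $L^2$, so $|v_j|\to v$ weakly in $\CD$.

Now take $v=e^{-tL_\mu}f$ with $0\le f\in L^2$. Then
$\frac d{dt}\langle g,v\rangle=-Q(g,v)\ge-a\langle g,v\rangle$. Therefore
$\langle e^{-tL_\mu}g,f\rangle\ge e^{-at}\langle g,f\rangle$.
\end{proof}

Away from the boundary we use the classical chain argument (see, e.g.,
\cite{FS}).

\begin{lemma}\label{lem:interior}
For each $\eps\in(0,1)$ there are $c_\eps,C_\eps>0$ such that
\[
h(1,z,z')\ge c_\eps\,e^{-C_\eps|z-z'|^2}\qquad
\text{whenever }d(z),d(z')\ge\eps .
\]
\end{lemma}

\begin{proof}
The map $x\mapsto x+(\eps-d(x))_+\nabla d(x)$ retracts $\Omega$ onto
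$\{d\ge\eps\}$ and increases lengths by a factor of at most $2$. So $z$ and
$z'$ can be joined in $\{d\ge\eps\}$ by a path of length $\ell\le C|z-z'|$. Let
$J=\lceil\ell^2+16\eps^{-2}\rceil$ and $s=J^{-1/2}\le\eps/4$. Choose points
$z=z_0,z_1,\dots,z_J=z'$ on the path with $|z_{j+1}-z_j|\le\ell/J\le s$.

The ball $B(z_j,3s)$ lies in $\Omega$, and $|\mu|d_K^{-2}\le|\mu|s^{-2}$ on it.
Hence $h(s^2,\cdot,\cdot)$ is at least $e^{-|\mu|}$ times the Dirichlet heat
kernel of the Laplacian on this ball. By scaling,
\[
h(s^2,y,y')\ge c\,s^{-N},\qquad y,y'\in B(z_j,2s).
\]
Write $h(1,z,z')$ as a composition of $J$ kernels at time $s^2$, and restrict
the $j$-th intermediate variable to $B(z_j,s)$. This gives
$h(1,z,z')\ge c^J$, and $J\le C_\eps(1+|z-z'|^2)$.
\end{proof}

\begin{proposition}\label{prop:lower}
For all $x,y\in\Omega$,
\[
h(3,x,y)\ge c\,w(x)w(y)\,e^{-C|x-y|^2}.
\]
\end{proposition}

\begin{proof}
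Lemma \ref{lem:mass}, applied to $\psi_-\asymp w$, gives
\begin{equation}\label{eq:mass}
\int_\Omega h(1,x,z)w(z)\,dz\ge c_0\,w(x).
\end{equation}
This holds for every $x$, since both sides are continuous. By Proposition
\ref{prop:upper}, the contribution of a set $E\subset\Omega$ to the integral is
at most
\[
C\,w(x)\int_Ee^{-|x-z|^2/8}w(z)^2dz .
\]
Cover $\R^N$ by a lattice of unit balls and apply Lemma \ref{lem:layer} in each
of them. We see that the set $\{\delta\le\eps\}$ contributes at most
$C\eps^2w(x)$, and the set $\{|x-z|\ge R\}$ at most $Ce^{-R^2/16}w(x)$. Fix
$\eps\in(0,\frac12)$ and $R$ so that these two bounds add up to less than
$c_0w(x)/2$. Then at least $c_0w(x)/2$ in \eqref{eq:mass} comes from
\[
A_x=\{z\in\Omega:\ d(z)>\eps,\ |x-z|<R\}.
\]
On this set $w\le\eps^{-k/2}$ by \eqref{eq:w}. Hence
$\int_{A_x}h(1,x,z)\,dz\ge c\,w(x)$. By the symmetry of $h$ and Lemma
\ref{lem:interior},
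\begin{align*}
h(3,x,y)&\ge\int_{A_x}\int_{A_y}h(1,x,z)\,h(1,z,z')\,h(1,z',y)\,dz'\,dz\\
&\ge c\,w(x)w(y)\,e^{-C(|x-y|+2R)^2},
\end{align*}
and the proposition follows.
\end{proof}

We now return to the original domain.

\begin{proof}[Proof of Theorem \ref{thm:heat} {\rm (i)} for $T=r_0^2$]
Let $h^{(r)}$ and $w^{(r)}$ be the heat kernel and the weight of the dilated
pair. Since $\chi(s)\asymp s/(1+s)$,
\[
h(r^2\tau,x,y)=r^{-N}h^{(r)}(\tau,x/r,y/r),\qquad
w^{(r)}(x/r)\asymp\Psi_r(x).
\]
The upper bound is Proposition \ref{prop:upper} with $r=\sqrt t$. The lower
bound is Proposition \ref{prop:lower} with $r=\sqrt{t/3}$, because
$\Psi_{\sqrt{t/3}}\asymp\Psi_{\sqrt t}$.
\end{proof}

\section{Heat kernel estimates for large time}\label{sec:large}

\begin{proof}[End of the proof of Theorem \ref{thm:heat}]
Let $T>0$ and $\tau=\min(T,r_0^2)$. In this proof constants may depend on
$T$. The estimate just proved gives
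\[
h(\tau,x,y)\asymp W(x)W(y),
\]
and $W\in L^2(\Omega)$ by Lemma \ref{lem:layer}. So $e^{-\tau L_\mu}$ is a
Hilbert--Schmidt operator with a strictly positive kernel. By the
Perron--Frobenius theorem \cite[Theorem XIII.43]{RS}, its norm
$e^{-\tau\lambda_\mu}$ is a simple eigenvalue with a positive eigenfunction
$\phi_\mu$. Then
\[
\phi_\mu(x)=e^{\tau\lambda_\mu}\int_\Omega h(\tau,x,y)\phi_\mu(y)\,dy
\asymp W(x).
\]
Thus $h(\tau,\cdot,y)\asymp\phi_\mu(y)\,\phi_\mu$. Applying the positivity
preserving operator $e^{-(t-\tau)L_\mu}$ to this relation, we get
\[
h(t,x,y)\asymp e^{-\lambda_\mu t}\phi_\mu(x)\phi_\mu(y),\qquad t\ge\tau .
\]
This proves (ii). It also proves (i) in the remaining range $\tau\le t\le T$,
where $\Psi_{\sqrt t}\asymp W\asymp\phi_\mu$ and the factors
$t^{-N/2}$, $e^{-\lambda_\mu t}$ and the Gaussians are comparable to $1$.
\end{proof}

\section{Green function and Martin kernel}

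In this section $\lambda_\mu>0$. Let $R=2\operatorname{diam}\Omega$, and for
$0<s\le R/2$ put
\[
\omega_x(r)=(d(x)+r)(d_K(x)+r)^\gamma,\qquad f_x(r)=r^{N-2}\omega_x(r)^2,
\qquad I(x,s)=\int_s^R\frac{dr}{r f_x(r)} .
\]
Note that $\Psi_r(x)=W(x)/\omega_x(r)$.

\subsection{Green function estimates}

\begin{proof}[Proof of Theorem \ref{thm:martin} {\rm (i)}]
Let $s=|x-y|$. We integrate the estimates of Theorem \ref{thm:heat}, with
$T=R^2$ and $t=r^2$. For $s\le r\le R$ the Gaussian factors are comparable to
$1$ and $\omega_y(r)\asymp\omega_x(r)$. So this range contributes an amount
comparable to $W(x)W(y)I(x,s)$. For $r<s$ we have
$\omega_x(r)\ge(r/s)^{1+|\gamma|}\omega_x(s)$, and likewise for $y$. Because of
the Gaussian factor, this range contributes at most $CW(x)W(y)/f_x(s)$. The
range $r>R$ contributes at most $CW(x)W(y)$. These two amounts are controlled
by the contributions of $[s,2s]$ and $[R/2,R]$ respectively. Therefore
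\begin{equation}\label{eq:green}
G_\mu(x,y)\asymp W(x)W(y)\,I(x,|x-y|).
\end{equation}

We claim that
\begin{equation}\label{eq:I}
I(x,s)\asymp\frac1{f_x(s)}+\kappa\,\big|\ln(d(x)+s)\big| .
\end{equation}
With $b=r/(d_K(x)+r)\le r/(d(x)+r)$ we have
\[
\frac{rf_x'(r)}{f_x(r)}\ge(N-2)(1-b)+(N+2\gamma)\,b .
\]
If $\kappa=0$ then $N+2\gamma>0$. The right-hand side is then at least a
positive constant, and \eqref{eq:I} follows. If $\kappa=1$ then $d_K(x)=|x|$
and $2\gamma=-N$. The right-hand side is at least $(N-2)/2$ for $r\le|x|$,
while $f_x(r)\asymp1$ for $r\ge|x|$. Hence
\[
I(x,s)\asymp\frac1{f_x(s)}+\ln\frac{R}{\max(s,|x|)} .
\]
This logarithm differs from the one in \eqref{eq:I} by at most $C+\ln\rho$,
where $\rho=(|x|+s)/(d(x)+s)\ge1$. Since $1/f_x(s)\ge\rho^N$, the claim
follows. For the same reason, $d(x)+s$ may be replaced in \eqref{eq:I} by any
comparable quantity, for instance by $d(x)+d(y)+s$. Now \eqref{eq:green} and
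\eqref{eq:I} give the result.
\end{proof}

\subsection{The Martin kernel}

Let $\Gamma$ be the set of locally uniform limits of
$G_\mu(\cdot,y_j)/G_\mu(x_0,y_j)$ with $d(y_j)\to0$. It is a compact set of
positive solutions of $L_\mu u=0$, all equal to $1$ at $x_0$, and every sequence
with $d(y_j)\to0$ has a subsequence along which the limit exists. A positive
solution is \emph{minimal} if the only positive solutions below it are its
multiples. We use Martin's representation theorem, which holds on any domain
carrying a Green function \cite[Theorem 1.10]{Mu}: every positive solution
equals $\int_\Gamma v\,d\nu(v)$ for a unique finite measure $\nu$ carried by the
minimal elements of $\Gamma$.

\begin{proof}[Proof of Theorem \ref{thm:martin} {\rm (ii)}]
If $v\in\Gamma$ arises from a sequence $y_j\to\xi$, then by \eqref{eq:green}
\begin{equation}\label{eq:martin}
v(x)\asymp W(x)\,I(x,|x-\xi|),
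\end{equation}
uniformly in $v$ and $\xi$. Since $d(x)\le|x-\xi|$, formula \eqref{eq:I} turns
this into the stated estimate. It remains to show that $\xi$ determines $v$.

The function $I(x,|x-\xi|)$ is bounded outside any neighbourhood of $\xi$. It
tends to infinity as $x\to\xi$, by Fatou's lemma and because $N+2\gamma\ge0$. So
$v$ determines $\xi=:\pi(v)$. The map $\pi:\Gamma\to\partial\Omega$ is onto. It
is continuous, because \eqref{eq:martin} is preserved under limits in $(v,\xi)$.

Let $u\in\pi^{-1}(\xi)$ have representing measure $\nu$, and let
$E\subset\partial\Omega\setminus\{\xi\}$ be compact. Consider the nonnegative
solution $u_E=\int_{\pi^{-1}(E)}v\,d\nu(v)$. By \eqref{eq:martin}, $u_E/W$ is
bounded away from $E$. Since $u_E\le u$, it is also bounded away from $\xi$. So
it is bounded in $\Omega$. Lemma \ref{lem:mass} with $a=0$, applied after a
fixed dilation, gives
\[
\|u_E\|_2\le\|e^{-tL_\mu}u_E\|_2\le e^{-\lambda_\mu t}\|u_E\|_2 .
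\]
Hence $u_E=0$. Thus $\nu$ is carried by the minimal elements of
$\pi^{-1}(\xi)$. Any two of these are comparable by \eqref{eq:martin}, hence
proportional, hence equal. So there is exactly one, and $u$ coincides with it.

We conclude that $\pi$ is a homeomorphism and that all elements of $\Gamma$ are
minimal. This gives the existence of the limit $K_\mu(\cdot,\xi)$, and Martin's
theorem becomes the asserted representation formula.
\end{proof}

\end{document}
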